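# A short proof and a sharpening of the σ₂ Penrose inequality on the 4-disc

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fang and Wei proved a Penrose-type inequality, with rigidity, for conformally flat asymptotically hyperbolic 4-discs with cone points and $\sigma_2\ge 3/2$. We give a short proof by averaging the volume density over concentric spheres. It uses no level sets and no isoperimetric inequality. The resulting bound is strictly stronger than theirs when there are at least two cone points.

## 1. Introduction

### Setting

Let $D\subset\mathbb R^4$ be the open unit ball, let $p_1,\dots,p_k\in D$ be distinct points ($k\ge0$), and put $M=D\setminus\{p_1,\dots,p_k\}$. Let $g=e^{2u}|dx|^2$ with $u\in C^2(M)$. We write $\sigma_2(g)$ for the second elementary symmetric function of the eigenvalues of $g^{-1}A_g$, where $A_g=\frac12(\mathrm{Ric}_g-\frac16R_g\,g)$ is the Schouten tensor. Throughout, $d\theta$ is the round measure on $S^3$ **normalized to have total mass one**.

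We assume the following.

**(C) Cone points.** For each $i$ there is $\beta_i>0$ such that, with $\rho=|x-p_i|$, the function $\psi=u-\beta_i\log\rho$ has a finite limit at $p_i$ and $\rho^2|\nabla^2\psi|$ is bounded near $p_i$.

**(H) Hyperbolic end.** Writing $x=e^{-s}\theta$, we have
$$u=s-\log\sinh s+s^4f(\theta)+h,$$
where $f\in C^2(S^3)$ and, uniformly as $s\to0^+$,
$$|h|+s|\partial_sh|=o(s^4),\qquad |\nabla_\theta h|+|\nabla_\theta^2h|=O(s^4).$$

The *mass* is $m=\int_{S^3}f\,d\theta$.

These assumptions follow from Definition 1 of Fang and Wei [FW1]. That definition also bounds the second radial derivative of $h$, and it requires $\rho^j|\nabla^j\psi|$ to be Hölder continuous near $p_i$ for $j=0,1,2$. (If $|\psi|$ has a limit then so does $\psi$, because punctured balls are connected.)

The model metrics are due to Chang, Han and Yang [CHY]. For $b\ge0$, put $\kappa=b(b+2)$ and let $v_b:(-\infty,0)\to\mathbb R$ be the unique solution of the separable equation
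$$v_b'=\sqrt{1+\sqrt{e^{4v_b}+\kappa^2}},\qquad v_b(0^-)=+\infty. \tag{1}$$
With $t=\log|x|$, set $g_b=e^{2v_b(t)}(dt^2+g_{S^3})$. Then $g_0$ is the Poincaré metric, and for $b>0$ the metric $g_b$ has a single cone point, at the origin, with $\beta_1=b$. Each $g_b$ has $\sigma_2=3/2$ and $m=-\kappa^2/20$. We check these facts at the end of §5.

### The known result

Put $\tilde\beta=(\sum\beta_i^3)^{1/3}$ and
$$F=\frac1{20}\Big[\tilde\beta^2(\tilde\beta+2)^2+\Big(\frac83\tilde\beta+4\Big)\Big(\sum\beta_i^2-\tilde\beta^2\Big)\Big].$$

**Theorem A** (Fang–Wei [FW1, Theorem 4 and Corollary 5]). *If $\sigma_2(g)\ge3/2$, then $-m\ge F\ge0$. Equality $-m=F$ holds exactly when $k=0$ and $g=g_0$, or $k=1$, $p_1=0$ and $g=g_{\beta_1}$.*

In the arXiv text of [FW1], the factor $1/20$ is missing from the formula for $F$ in Theorem 4. This is a misprint. The factor appears in their case $k=1$ and in their definition of $F$ in Section 4, and the models $g_b$ show that it is necessary.

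The only earlier proof I know is the original one. It uses a method introduced in [FW2] and extended in [FMW], in which a quasi-local mass is defined on the level sets of $u$. That requires a study of the critical set of $u$, the coarea formula and a generalized Gauss–Green theorem. Monotonicity and rigidity come from the sharp isoperimetric inequality and its equality case. A long expansion of the geometry of the level sets near $\partial D$ then identifies the limit of the quasi-local mass.

### What is new

**Theorem B.** *Assume* (C), (H) *and $\sigma_2(g)\ge3/2$. Define $B\ge 0$ and $b\ge0$ by*
$$B=\sum_{i=1}^k(\beta_i^3+3\beta_i^2)=b^3+3b^2 .$$
*Then*
$$-m\ \ge\ \frac{b^2(b+2)^2}{20},$$
*with equality if and only if $g=g_b$. In particular, equality forces either $k=0$, or $k=1$ and $p_1=0$.*

*Theorem B implies Theorem A.* Let $G(z)=\frac43B+\frac89Bz+\frac19z^4$, which is nonnegative and strictly increasing for $z\ge0$. Substituting $B=\tilde\beta^3+3\sum\beta_i^2$ and $B=b^3+3b^2$ gives, respectively,
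$$G(\tilde\beta)=20F,\qquad G(b)=b^2(b+2)^2 .$$
We have $\sum\beta_i^2\ge\tilde\beta^2$, with equality exactly when $k\le1$. Hence $b\ge\tilde\beta$ and $b^2(b+2)^2\ge20F$, again with equality exactly when $k\le1$. ∎

For example, with five cone points and all $\beta_i=1$, Theorem B gives $-m\ge3.2$, while $F\approx2.90$.

The proof studies a single function of one variable, the logarithm of the spherical mean of the volume density. The new step is a differential inequality for this function (Lemma 1). The divergence theorem gives a second inequality (Lemma 2), and the theorem follows from the two by one-variable calculus.

Two elementary ingredients are shared with [FW1]. The first is the pointwise inequality (6) together with the sign argument that follows it, which Fang and Wei apply along level sets. The second is the well-known divergence structure of $\sigma_2$ in dimension four; see for example [H]. Both are proved below. Spherical averages have been used for $\sigma_k$ equations before, in the asymptotic analysis of isolated singularities [HLT].

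## 2. The spherical mean

We first note that (C) implies
$$\rho|\nabla\psi|\to0\quad\text{as }\rho\to0. \tag{2}$$
Indeed, for $0<\varepsilon\le\frac12$, Taylor's formula gives
$$\varepsilon\rho|\nabla\psi(x)|\le\sup_{|x'-x|\le\varepsilon\rho}|\psi(x')-\psi(x)|+C\varepsilon^2 .$$
Divide by $\varepsilon$, let $\rho\to0$, and then let $\varepsilon\to0$.

Write $x=e^t\theta$ with $t=-s<0$, and put $v=u+t$. Then $g=e^{2v}\gamma$, where $\gamma=dt^2+g_{S^3}$. Define
$$y(t)=\frac14\log\int_{S^3}e^{4v(t,\theta)}d\theta,\qquad \langle\phi\rangle=e^{-4y}\int_{S^3}\phi\,e^{4v}d\theta .$$
For each $t$, $\langle\cdot\rangle$ is the mean with respect to a probability measure.

Cone points away from the origin cause no difficulty. Near such a point $(t_i,\theta_i)$, the function $e^{4v}$ is bounded, and by (C) and (2),
$$|\nabla v|^2+|\nabla^2v|\le C\operatorname{dist}(\theta,\theta_i)^{-2}.$$
The right side is independent of $t$ and integrable on $S^3$. By dominated convergence $y$ is $C^2$, and
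$$y'=\langle v_t\rangle,\qquad y''=\langle v_{tt}\rangle+4V,\qquad\text{where } V:=\langle v_t^2\rangle-\langle v_t\rangle^2\ge0. \tag{3}$$
We may also integrate by parts on every sphere, since removing an $\varepsilon$-ball about $\theta_i$ creates a boundary term of size $O(\varepsilon)$. Thus
$$\langle\Delta_\theta v\rangle=-4E,\qquad\text{where } E:=\langle|\nabla_\theta v|^2\rangle\ge0. \tag{4}$$

As $t\to-\infty$, $v_t$ tends uniformly to $1$ if $0\in M$, and to $1+\beta_i$ if $p_i=0$. Hence $y'(-\infty)\ge1$. In particular, $y\to-\infty$ and $e^{4y}$ is integrable at $-\infty$.

As $s\to0^+$, (H) gives
$$v=-\log\sinh s+s^4f+o(s^4),\qquad v_t=\coth s-4s^3f+o(s^3).$$
The probability density $e^{4v-4y}$ is therefore $1+O(s^4)$, and
$$y=-\log\sinh s+ms^4+o(s^4),\qquad y'=\coth s-4ms^3+o(s^3). \tag{5}$$

## 3. The averaged curvature inequality

**Lemma 1.** *For all $t<0$ and all $\tau\in[0,1]$,*
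$$y''+\tau(y'^2-1)\ \ge\ 2\sqrt\tau\,e^{2y}+\tfrac23E .$$
*Moreover, $y'\ge1$.*

*Proof.* Since $A_\gamma=\frac12(g_{S^3}-dt^2)$, the conformal change formula gives
$$W:=-A_g=\nabla^2v-dv\otimes dv+\tfrac12|\nabla v|^2\gamma+\tfrac12(dt^2-g_{S^3}).$$
Here derivatives, traces and eigenvalues are taken with respect to $\gamma$. Let $W^\top$ be the $3\times3$ block of $W$ tangent to $S^3$, and set
$$
\begin{aligned}
a&:=\tfrac23\operatorname{tr}W^\top=v_t^2-1+\tfrac23\Delta_\theta v+\tfrac13|\nabla_\theta v|^2,\\
c&:=W_{tt}+\tfrac13\operatorname{tr}W^\top=v_{tt}+\tfrac13\Delta_\theta v+\tfrac23|\nabla_\theta v|^2 .
\end{aligned}
$$
The mixed entries of $W$ contribute nonpositively to $\sigma_2(W)$, and $\sigma_2(W^\top)\le\frac13(\operatorname{tr}W^\top)^2$. Hence
$$\tfrac32e^{4v}\le\sigma_2(W)\le\tfrac13(\operatorname{tr}W^\top)^2+W_{tt}\operatorname{tr}W^\top=\tfrac32\,ac. \tag{6}$$
So $a$ never vanishes on the punctured cylinder, which is connected. By (H), $a>0$ near $t=0$. Therefore $a,c>0$ everywhere, and
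$$c+\tau a\ge2\sqrt{\tau ac}\ge2\sqrt\tau\,e^{2v}.$$

Now apply $\langle\cdot\rangle$. By (3) and (4),
$$\langle a\rangle=y'^2-1+V-\tfrac73E,\qquad \langle c\rangle=y''-4V-\tfrac23E .$$
By Hölder's inequality, $\langle e^{2v}\rangle=e^{-4y}\int e^{6v}d\theta\ge e^{2y}$. Thus
$$y''+\tau(y'^2-1)\ge2\sqrt\tau\,e^{2y}+(4-\tau)V+\tfrac{2+7\tau}3E,$$
which proves the inequality. Taking $\tau=0$ shows that $y$ is convex, so $y'\ge y'(-\infty)\ge1$. ∎

## 4. The contribution of the cone points

Let $\Phi(z)=z^3-3z+2$. This function is increasing on $[1,\infty)$, and $\Phi(1+\beta)=\beta^3+3\beta^2$.

**Lemma 2.** *As $t\to0^-$,*
$$B+3\int_{-\infty}^te^{4y}\ \le\ \Phi(y'(t))+o(1).$$

*Proof.* In Euclidean coordinates, $-A_g=\nabla^2u-du\otimes du+\frac12|\nabla u|^2I$. Since $2\sigma_2(A)=(\operatorname{tr}A)^2-|A|^2$,
$$3e^{4u}\le 2\sigma_2(g)e^{4u}=(\Delta u)^2-|\nabla^2u|^2+|\nabla u|^2\Delta u+2\nabla^2u(\nabla u,\nabla u). \tag{7}$$
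For smooth $u$, the right side equals $\operatorname{div}X$, where
$$X=(\Delta u+|\nabla u|^2)\nabla u-\tfrac12\nabla|\nabla u|^2 .$$
So its integral over a smooth domain $\Omega\Subset M$ is the flux of $X$ through $\partial\Omega$. This integral identity involves only two derivatives of $u$, so it holds for $u\in C^2$ by approximation.

We compute the flux through a sphere $|x-p|=e^t$ contained in $M$. Put $w(t,\theta)=u(p+e^t\theta)$ and $N=w_t^2+|\nabla_\theta w|^2$. Then
$$
\begin{aligned}
e^{3t}X\cdot\theta&=(w_{tt}+2w_t+\Delta_\theta w+N)w_t-\tfrac12N_t+N\\
&=w_t^3+3w_t^2+(1+w_t)|\nabla_\theta w|^2+w_t\Delta_\theta w-\nabla_\theta w_t\cdot\nabla_\theta w .
\end{aligned}
$$
After an integration by parts, the flux divided by $|S^3|$ is
$$J_p(t)=\int_{S^3}\Big[\Phi(1+w_t)+(1+w_t)|\nabla_\theta w|^2+2w_t\Delta_\theta w\Big]d\theta .$$

First take $p=p_i$ and $t\to-\infty$. By (C) and (2), $w_t\to\beta_i$ and $\nabla_\theta w\to0$ uniformly, while $\Delta_\theta w$ is bounded and has mean zero. Hence $J_{p_i}(t)\to\Phi(1+\beta_i)$. These limits sum to $B$.

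Next take $p=0$ and $t\to0^-$. By (H) and (5), $1+w_t=v_t=y'+O(s^3)$ and $y'=O(1/s)$, while $\nabla_\theta w$ and $\Delta_\theta w$ are $O(s^4)$. Hence $J_0(t)=\Phi(y')+O(s)$.

Finally, for $t$ near $0$, integrate (7) over $\{|x|<e^t\}$ with small balls about the $p_i$ removed, and let those balls shrink. This gives
$$J_0(t)-B\ \ge\ \frac3{|S^3|}\int_{|x|<e^t}e^{4u}dx=3\int_{-\infty}^te^{4y}. \qquad ∎$$

## 5. Proof of Theorem B

Let $\kappa=b(b+2)$ and suppose that $-20m\le\kappa^2$. We show that then $-20m=\kappa^2$ and $g=g_b$. This proves the inequality and the rigidity together.

Define the following functions of $t$:
$$P=y'^2-1,\qquad Q=\sqrt{e^{4y}+\kappa^2},\qquad q=\sqrt{1+Q}.$$
In this notation, the model equation (1) for $y$ reads $y'=q$, or $P=Q$.

**Step 1: $y'\le q$.** Take $\tau=e^{4y}/Q^2\in(0,1]$. Then $Q'=2\tau Qy'$ and $\sqrt\tau\,e^{2y}=\tau Q$. By Lemma 1,
$$\big(Q(P-Q)\big)'=2Qy'\,\big(y''+\tau P-2\tau Q\big)\ \ge\ \tfrac43\,Qy'E\ \ge\ 0. \tag{8}$$
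By (5),
$$P=\frac1{\sinh^2s}-8ms^2+o(s^2),\qquad Q=\frac1{\sinh^2s}+\Big(2m+\frac{\kappa^2}2\Big)s^2+o(s^2).$$
Therefore
$$\lim_{t\to0^-}Q(P-Q)=-\tfrac12(20m+\kappa^2)\le0. \tag{9}$$
By (8) and (9), $P\le Q$ everywhere. Thus $1\le y'\le q$.

**Step 2: $y'=q$.** We have $\big(\Phi(q)\big)'=3Qq'=3e^{4y}y'/q$. As $t\to-\infty$, $q\to\sqrt{1+\kappa}=1+b$, so $\Phi(q)\to B$. Lemma 2 and Step 1 now give, as $t\to0^-$,
$$B+3\int_{-\infty}^te^{4y}\ \le\ \Phi(q(t))+o(1)\ =\ B+3\int_{-\infty}^te^{4y}\,\frac{y'}q+o(1).$$
Hence
$$\int_{-\infty}^0e^{4y}\Big(1-\frac{y'}q\Big)\le0 .$$
The integrand is continuous and nonnegative, so $y'\equiv q$.

**Step 3: conclusion.** Now $Q(P-Q)\equiv0$. So (9) gives $-20m=\kappa^2$, and (8) gives $E\equiv0$. Thus $v$ is independent of $\theta$, and $v=y$. In particular, there is no cone point away from the origin. Since $y'=q$ and $y(0^-)=+\infty$, we have $y=v_b$, that is, $g=g_b$.

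**The models attain equality.** Differentiating $(v_b'^2-1)^2=e^{4v_b}+\kappa^2$ gives $(v_b'^2-1)v_b''=e^{4v_b}$. The second inequality in (6) is an equality for radial $v$, so $\sigma_2(g_b)=3/2$.

As $t\to-\infty$ we have $e^{4v_b}=O(e^{4t})$, because $v_b'\ge1$. For $b>0$, (1) then shows that $v_b'-(1+b)$ and its derivatives are $O(e^{4t})$. This gives (C) at the origin with $\beta_1=b$, even in the Hölder form of [FW1].

As a function of $s$, $\xi=e^{-v_b}$ solves the analytic initial value problem
$$\frac{d\xi}{ds}=\sqrt{\xi^2+\sqrt{1+\kappa^2\xi^4}}=\sqrt{1+\xi^2}+\frac{\kappa^2}4\xi^4+O(\xi^6),\qquad \xi(0)=0 .$$
So $\xi$ is analytic at $0$, with $\xi=\sinh s+\frac{\kappa^2}{20}s^5+O(s^6)$. Thus (H) holds with $f\equiv-\kappa^2/20$. For $b=0$ we get $\xi=\sinh s$, which is the Poincaré metric. ∎
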